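# A short proof of Badziahin's theorem on multiplicatively badly approximable numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badziahin proved that Littlewood's conjecture becomes false when a factor $\log q\,\log\log q$ is inserted. More precisely, the simultaneous and dual forms then fail together on a set of full dimension in every fibre over a badly approximable number. We give a short self-contained proof, based on one application of Poisson summation and one recursion for Lebesgue measure. The argument also handles countably many fibres at once, which Badziahin left open.

## 1. Introduction

Let $\|t\|$ be the distance from $t$ to the nearest integer, and let $\dim$ denote Hausdorff dimension. Put
$$|t|^*=\max(1,|t|),\qquad \log^*t=\max(1,\log t),\qquad f(t)=\log^*t\cdot\log^*\log^*t .$$
A real number $\theta$ is *badly approximable* if $\inf_{q\ge1}q\|q\theta\|>0$.

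Let $M(\theta)$ be the set of $x\in\mathbb R$ for which there is a $c>0$ such that
$$q\,\|q\theta\|\,\|qx\|\ge \frac{c}{f(q)}\qquad\text{for all integers }q\ge1 \tag{P}$$
and
$$Q\,\|A\theta+Bx\|\ge \frac{c}{f(Q)}\qquad\text{for all }(A,B)\in\mathbb Z^2\setminus\{0\},\text{ where }Q=|A|^*|B|^*. \tag{L}$$

**Theorem 1** (Badziahin [1, Theorem 2]). *If $\theta$ is badly approximable, then $\dim M(\theta)=1$.*

In the notation of [1], the set $\{\theta\}\times M(\theta)$ lies in $\mathbf{Mad}_P(f)\cap\mathbf{Mad}_L(f)\cap \mathrm L_\theta$. So Theorem 1 is the main theorem of [1] at full strength.

As in [1], it follows that the pairs $(\theta,x)$ with $x\in M(\theta)$ form a set of dimension 2. Indeed, the badly approximable numbers have dimension 1 [8]. Moreover, a planar set whose vertical sections over a set $X$ all have dimension at least $t$ has dimension at least $t+\dim X$ [6, Corollary 7.12].

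### Previous results

Littlewood's conjecture says that (P) never holds with $f$ replaced by a constant. Einsiedler, Katok and Lindenstrauss [5] showed that the exceptional pairs have dimension 0. Bugeaud and Moshchevitin [4] obtained full dimension in (P) with $(\log q)^2$ in place of $f(q)$, and Badziahin and Velani [3] conjectured that $\log q$ suffices. To my knowledge, Badziahin's function $f$ is still the best known.

I know of two proofs of Theorem 1.

* Badziahin's proof [1] uses two point–line duality propositions and four collinearity and concurrency lemmas. It groups intervals into blocks of variable length, analyses the blocks in six cases, and ends with the dimension theorem for generalised Cantor sets from [3].
* Fregoli and Kleinbock [7] extend the theorem to higher dimensions and to a wider class of $\theta$. They use a multiplicative Dani correspondence, estimates for the minima of a lattice and its dual, Mahler's transference theorem, and the theory of Cantor-rich sets.

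### What is new

The main contribution is a simpler proof of Theorem 1. There are two simplifications.

1. All the counting is done by one statement, Lemma 3: near a number that avoids the obstacles of small height, the obstacles of large height are no more numerous than volume predicts, up to a constant. This follows directly from Poisson summation, for (P) and (L) together. Collinear configurations, blocks and successive minima never appear.
2. No theory of Cantor sets is used. We track only the total length of the surviving set, and the dimension statement follows from the definition of Hausdorff dimension.

The only outside theorem used is Poisson summation for Schwartz functions. The complete proof occupies Sections 2–4. A small change, made in Section 5, gives a stronger result.

**Theorem 2.** *If $\theta_1,\theta_2,\dots$ are badly approximable, then $\dim\bigcap_i M(\theta_i)=1$.*

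Badziahin [1, §4] noted this for finite families. He conjectured it for countable families and remarked that the existing technique could not prove it. I know of no earlier proof.

Several ideas are borrowed. Treating (P) and (L) in a single induction, on scales of factorial growth, comes from [1]. Expressing their interaction through dual lattices comes from [7]. Comparing the loss at one stage with the survivors of an earlier stage is the method of Peres and Schlag [9]; see also [3, 4]. Proving full dimension by also avoiding a hypothetical small cover is a device from potential games [2, §4]. Lemma 2 is a standard Fourier majorant argument.

## 2. The obstacles

Fix a badly approximable $\theta$ and put
$$\gamma=\inf_{q\ge1}q\|q\theta\|\in(0,\tfrac12].$$
A *power of 2* means a number $2^k$ with $k\in\mathbb Z$. The letters $p,q,r,A,B,C$ denote integers.

Let $U,V$ be powers of 2 with $U\ge1$ and $UV\ge\gamma$. Define
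$$
\begin{aligned}
P(U,V)&=\{\,r/q:\ U/2<q\le U,\ \|q\theta\|\le V\,\}&&\text{if }V\le1,\\
L(U,V)&=\{\,-(A\theta+C)/B:\ U/2<B\le U,\ |A|\le V\,\}&&\text{if }V\ge1.
\end{aligned}
$$
We call these subsets of $\mathbb R$ *classes*. Each is labelled by its type, $P$ or $L$, and by $U$ and $V$. The *height* of a class $S$ is
$$h=h(S)=U^2V/\gamma .$$
Note that $h\ge U\ge1$.

**Lemma 1.** *Suppose there is a $c>0$ such that $\operatorname{dist}(x,S)\ge c/(hf(h))$ for every class $S$, where $h=h(S)$. Then $x\in M(\theta)$.*

*Proof.* Implied constants may depend on $\gamma$ and $c$. The function $f$ is nondecreasing, and $f(8t^2/\gamma)\ll f(t)$ for $t\ge1$.

Given $q\ge1$, round $q$ and $\|q\theta\|$ up to powers of 2, called $U$ and $V$. Then $P(U,V)$ is a class containing every $r/q$. Its height is at most $8q^2\|q\theta\|/\gamma\le 8q^2/\gamma$. Hence
$$\frac{\|qx\|}{q}\gg\frac1{q^2\|q\theta\|f(q)},$$
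which is (P).

If $B=0$, then (L) follows from $\gamma>0$. Otherwise we may assume $B>0$. Round $B$ and $|A|^*$ up to powers of 2, called $U$ and $V$. The class $L(U,V)$ contains $-(A\theta+C)/B$ for every $C$. Its height is at most $8BQ/\gamma\le8Q^2/\gamma$. Hence $\|A\theta+Bx\|/B\gg1/(BQf(Q))$, which is (L). ∎

## 3. Counting

The dual of a lattice $\Lambda\subset\mathbb R^3$ is $\Lambda^*=\{\xi:\ \xi\cdot y\in\mathbb Z\text{ for all }y\in\Lambda\}$. We write $\hat g(\xi)=\int g(y)e^{-2\pi i\xi\cdot y}\,dy$.

**Lemma 2.** *Let $\Lambda\subset\mathbb R^3$ be a lattice of covolume 1, and let $\kappa,a_1,a_2,a_3>0$. Suppose that $\Lambda^*$ has no nonzero point in the box $|\xi_i|<\kappa/a_i$ $(i=1,2,3)$. Then $\Lambda$ has at most $K_0a_1a_2a_3$ points in the box $|y_i|\le a_i$ $(i=1,2,3)$, where $K_0$ depends only on $\kappa$.*

*Proof.* Take a smooth even function $g\ge0$ on $\mathbb R^3$ of integral 1. Choose its support so close to $0$ that $\hat g\ge\frac12$ on $[-1,1]^3$ and $g*g$ vanishes outside $(-\kappa,\kappa)^3$. Then $\phi=4\hat g^{\,2}$ is a nonnegative Schwartz function, $\phi\ge1$ on $[-1,1]^3$, and $\hat\phi=4\,g*g$. By Poisson summation, the number of points in question is at most
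$$\sum_{y\in\Lambda}\phi\Big(\frac{y_1}{a_1},\frac{y_2}{a_2},\frac{y_3}{a_3}\Big)=a_1a_2a_3\sum_{\xi\in\Lambda^*}\hat\phi(a_1\xi_1,a_2\xi_2,a_3\xi_3)=a_1a_2a_3\,\hat\phi(0).\qquad∎$$

For $x\in\mathbb R$, consider the two lattices of covolume 1
$$\Lambda_x^P=\{(q,\ q\theta-p,\ qx-r)\},\qquad \Lambda_x^L=\{(B,\ A,\ A\theta+Bx+C)\}.$$
The identity
$$q(A\theta+Bx+C)-(q\theta-p)A-(qx-r)B=qC+pA+rB$$
shows that *the dual of either lattice is obtained from the other by reversing the order of the coordinates and changing two signs*. For either type $T\in\{P,L\}$ and any $x$, we have
$$T(U,V)=\{\,x-w/u:\ (u,v,w)\in\Lambda^T_x,\ U/2<u\le U,\ |v|\le V\,\}. \tag{1}$$

For $H,m>0$, call $x$ **$(H,m)$-good** if
$$\operatorname{dist}(x,S)\ge\frac1{m\,h(S)}\qquad\text{for every class $S$ with }h(S)<H .$$

**Lemma 3.** *There is a constant $K=K(\theta)$ with the following property. If $x$ is $(H,m)$-good and $\rho=1/(mH)$, then every class of height $h\ge m^2H$ has at most $Kh\rho$ points in $[x-2\rho,x+2\rho]$.*

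*Proof.* Let the class be $T(U,V)$, and let $T'$ be the other type. By (1), the points to be counted come from vectors of $\Lambda_x^T$ in the box with
$$(a_1,a_2,a_3)=(U,V,2U\rho),\qquad a_1a_2a_3=2\gamma h\rho .$$
By Lemma 2 with $\kappa=\gamma/2$, it is enough to show that $\Lambda_x^{T'}$ has no nonzero vector $(u,v,w)$ with
$$|u|<\frac{\gamma}{4U\rho},\qquad |v|<\frac\gamma V,\qquad |w|<\frac\gamma U. \tag{2}$$
Let $(u,v,w)\in\Lambda_x^{T'}$ satisfy (2). We may assume $u\ge0$.

Suppose first that $u=0$. If $T=L$, then $V\ge1$, so the integer $v$ is $0$. If $T=P$, then $(v,w)=(A,A\theta+C)$ and $|vw|<\gamma^2/(UV)\le\gamma$, so $v=0$ by the definition of $\gamma$. In both cases $w$ is then an integer with $|w|<1$, and the vector is zero.

Now suppose that $u>0$. Round $u$ up to a power of 2, called $U'$, and put $V'=1/V$. If $T'=L$, then $U'V'\ge1$. If $T'=P$, then $U'V'\ge u|v|\ge\gamma$. So $T'(U',V')$ is a class, and by (1) it contains $x-w/u$. By (2), its height $h'$ satisfies
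$$h'<\frac{4u^2}{\gamma V}<\frac1{h\rho^2}\le H
\qquad\text{and}\qquad
h'\,\frac{|w|}{u}\le\frac{4u|w|}{\gamma V}<\frac1{h\rho}\le\frac1m .$$
This contradicts the assumption that $x$ is $(H,m)$-good. ∎

## 4. Proof of Theorem 1

### Scales

Let $R\ge4$ be an integer, and write $\ell_n=\lceil\log(n+1)\rceil$. Put $m_0=H_0=1$ and
$$m_n=Rn\ell_n^2\quad(n\ge1),\qquad H_{n+1}=m_n^2H_n,\qquad \rho_n=\frac1{m_nH_n}\quad(n\ge0).$$
Then $H_1=\rho_0=1$. For $n\ge1$ we have $H_n\ge(n-1)!$, and $\rho_{n-1}/\rho_n=m_{n-1}m_n$ is an integer.

For $n\ge2$, let $\mathcal S_n$ be the family of classes with $H_{n-1}\le h<H_n$. Every class belongs to exactly one $\mathcal S_n$.

A class is determined by its type, $h$ and $U$. Since $\gamma h$ is a power of 2, the height takes at most $1+2\log_2m_{n-1}\le3\log_2m_n$ values on $\mathcal S_n$. Since $1\le U\le h<H_n\le m_n^{2n-2}$, the parameter $U$ takes at most $2n\log_2m_n$ values. Also $m_n\le R(n+1)^3$, so $\log_2m_n\le4\ell_n\log_2R$. Therefore
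$$\#\mathcal S_n\le12n(\log_2m_n)^2\le\eta\,m_n,\qquad\text{where }\eta=\frac{192(\log_2R)^2}{R}. \tag{3}$$
Fix $R$ so large that $4K\eta\le\frac18$.

### The construction

Suppose, for a contradiction, that $\dim M(\theta)<s<1$. Since $\rho_n$ decays faster than any exponential, we can choose $0<\varepsilon\le\rho_1^s$ with
$$3\varepsilon\rho_{n-1}^{1-s}\le2^{-n}\qquad\text{for all }n\ge2. \tag{4}$$
Cover $M(\theta)$ by a countable family $\mathcal I$ of intervals of positive length with $\sum_{I\in\mathcal I}|I|^s\le\varepsilon$. In particular, each has length at most $\rho_1$. We shall find a point of $M(\theta)$ outside all these intervals.

An *$n$-cell* is an interval $[a\rho_n,(a+1)\rho_n]$ with $a\in\mathbb Z$. Put $E_0=E_1=[0,1]$. For $n\ge2$, let $E_n$ be the union of those $n$-cells in $E_{n-1}$ that

* **(a)** have distance at least $1/(m_nh(S))$ from every $S\in\mathcal S_n$, and
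* **(b)** meet no $I\in\mathcal I$ with $\rho_n<|I|\le\rho_{n-1}$.

The sets $E_n$ are compact and nested. Since $m_n$ is increasing, every point of $E_n$ is $(H_n,m_n)$-good. For $n=0,1$ this is vacuous, as all heights are at least 1. Let $e_n$ be the Lebesgue measure of $E_n$.

### The loss at stage $n\ge 2$

Fix $S\in\mathcal S_n$, of height $h$, and an $(n-2)$-cell $J\subset E_{n-2}$. The distance $d=1/(m_nh)$ in (a) satisfies $\rho_n\le d\le\rho_{n-2}$. So only points of $S$ within $2\rho_{n-2}$ of the midpoint of $J$ can exclude an $n$-cell in $J$.

Since $h\ge H_{n-1}=m_{n-2}^2H_{n-2}$, Lemma 3 shows that there are at most $Kh|J|$ such points. Each excludes cells of total length at most $2d+2\rho_n\le4d$. Thus $S$ excludes from $J$ a total length of at most
$$Kh|J|\cdot4d=\frac{4K|J|}{m_n}.$$
Summing over $J$ and $S$ and using (3), we see that (a) removes length at most $4K\eta\,e_{n-2}\le e_{n-2}/8$.

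Each interval $I$ in (b) excludes cells of total length at most $3|I|\le3\rho_{n-1}^{1-s}|I|^s$. By (4), condition (b) removes length at most $2^{-n}$. Hence
$$e_n\ge e_{n-1}-\tfrac18e_{n-2}-2^{-n}\qquad(n\ge2). \tag{5}$$

### Conclusion

We claim that $e_n\ge e_{n-1}/2$ for all $n\ge1$. This holds for $n=1$, since $e_0=e_1=1$. Let $n\ge2$ and assume the claim for all smaller indices. Then $e_{n-2}\le2e_{n-1}$ and $e_{n-1}\ge2^{2-n}$. So each of the two terms subtracted in (5) is at most $e_{n-1}/4$, and the claim follows.

Thus every $E_n$ is nonempty, and by compactness there is a point $x\in\bigcap_nE_n$. By (b), it lies in no interval of $\mathcal I$.

If $S\in\mathcal S_n$ has height $h$, then $h\ge H_{n-1}\ge(n-2)!$. Hence $f(h)\gg n\ell_n^2\gg m_n$, with constants independent of $n$ and $S$. By (a),
$$\operatorname{dist}(x,S)\ge\frac1{m_nh}\gg\frac1{hf(h)} .$$
Lemma 1 gives $x\in M(\theta)$. This contradicts the fact that $\mathcal I$ covers $M(\theta)$, and proves Theorem 1. ∎

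## 5. Proof of Theorem 2

The idea is to shrink the neighbourhoods removed for $\theta_i$ by a factor $4^{k_i}$. We must then look back $k_i$ further stages, which costs only a factor $2^{k_i}$.

Use the scales of Section 4 with $R=4$, and let $\eta$ be as in (3). Let $K_i=K(\theta_i)$ be the constant of Lemma 3. Choose positive integers $k_i$ with
$$\sum_i8\eta K_i2^{-k_i}\le\tfrac14,$$
and put $t_i=4^{k_i}$.

For $n\ge2$, let $\mathcal S_{n,i}$ be the family of classes for $\theta_i$ with $H_{n-1}\le t_ih<H_n$. Every class for $\theta_i$ lies in exactly one of these families. The heights in $\mathcal S_{n,i}$ are less than $H_n$ and vary by a factor of at most $m_{n-1}^2$. So the proof of (3) gives $\#\mathcal S_{n,i}\le\eta m_n$.

Suppose that $\dim\bigcap_iM(\theta_i)<s<1$. Choose $\varepsilon$ and a cover $\mathcal I$ of this intersection as before. Construct the sets $E_n$ as before, with (a) replaced by:

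* **(a′)** the cell has distance at least $1/(t_im_nh(S))$ from every $S\in\mathcal S_{n,i}$, for every $i$.

For all $i$ and $j$, every point of $E_j$ is then $(H_j/t_i,\ t_im_j)$-good with respect to $\theta_i$.

Fix $n\ge2$ and $i$, and put $j=\max(0,n-2-k_i)$. We claim that a class $S\in\mathcal S_{n,i}$ of height $h$ has at most $K_ih\rho_j$ points within $2\rho_j$ of any given point of $E_j$.

If $j=0$, this is Lemma 3 with $H=m=1$, since every real number is $(1,1)$-good. If $j\ge1$, then $H_{n-1}=H_{j+1+k_i}\ge16^{k_i}H_{j+1}=t_i^2H_{j+1}$. Hence
$$h\ge H_{n-1}/t_i\ge t_iH_{j+1}=(t_im_j)^2\,(H_j/t_i),$$
and Lemma 3 applies with $H=H_j/t_i$ and $m=t_im_j$. This proves the claim.

The distance $d=1/(t_im_nh)$ satisfies $\rho_n\le d\le\rho_j$. As in Section 4, the class $S$ therefore excludes from each $j$-cell $J\subset E_j$ a length of at most $K_ih|J|\cdot4d=4K_i|J|/(t_im_n)$. So the whole family $\mathcal S_{n,i}$ removes length at most $4\eta K_ie_j/t_i$.

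Assume inductively that $e_l\ge e_{l-1}/2$ for $1\le l<n$. Then $e_j\le2^{k_i+1}e_{n-1}$, so (a′) removes length at most
$$\sum_i8\eta K_i2^{-k_i}e_{n-1}\le e_{n-1}/4 .$$
Condition (b) again removes at most $2^{-n}\le e_{n-1}/4$. Thus $e_n\ge e_{n-1}/2$ for all $n\ge1$, and there is a point $x\in\bigcap_nE_n$. It lies in no interval of $\mathcal I$.

Finally, a class in $\mathcal S_{n,i}$ has height $h\ge(n-2)!/t_i$. Hence $t_im_n\ll f(h)$, with a constant depending only on $t_i$. By (a′) and Lemma 1, $x\in M(\theta_i)$ for every $i$. This contradicts the choice of $\mathcal I$. ∎

## References

1. D. Badziahin, *On multiplicatively badly approximable numbers*, Mathematika **59** (2013), 31–55. Theorem and section numbers refer to arXiv:1101.1855.
2. D. Badziahin, S. Harrap, E. Nesharim and D. Simmons, *Schmidt games and Cantor winning sets*, Ergodic Theory Dynam. Systems **45** (2025), 71–110; arXiv:1804.06499.
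3. D. Badziahin and S. Velani, *Multiplicatively badly approximable numbers and generalised Cantor sets*, Adv. Math. **228** (2011), 2766–2796.
4. Y. Bugeaud and N. Moshchevitin, *Badly approximable numbers and Littlewood-type problems*, Math. Proc. Cambridge Philos. Soc. **150** (2011), 215–226.
5. M. Einsiedler, A. Katok and E. Lindenstrauss, *Invariant measures and the set of exceptions to Littlewood's conjecture*, Ann. of Math. (2) **164** (2006), 513–560.
6. K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, Wiley, 1990.
7. R. Fregoli and D. Kleinbock, *On multiplicatively badly approximable vectors*, arXiv:2211.04523.
8. V. Jarník, *Zur metrischen Theorie der diophantischen Approximationen*, Prace Mat.-Fiz. **36** (1928–29), 91–106.
9. Y. Peres and W. Schlag, *Two Erdős problems on lacunary sequences: chromatic number and Diophantine approximation*, Bull. Lond. Math. Soc. **42** (2010), 295–300.
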